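\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}

\title{Approximating a Behavioural Pseudometric without Discount\\ for Continuous-State Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van Breugel, Sharma and Worrell showed that the undiscounted behavioural pseudometric of Desharnais, Gupta, Jagadeesan and Panangaden can be approximated on finite probabilistic transition systems. We extend their theorem to systems with real-valued state. The states range over finitely many cubes, and the branching probabilities and updates are polynomials in the current state and a continuous noise vector. If from every state there is some chance of meeting full-dimensional noise or a reset, then the distances can be approximated to any accuracy $\epsilon$. For a fixed system this takes time polynomial in $1/\epsilon$. For an arbitrary polynomial system, the distance function is computable if and only if it has a computable modulus of continuity. Approximation becomes undecidable if the condition on noise is dropped, or if the branching probabilities are merely continuous and piecewise polynomial.
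\end{abstract}

\section{Introduction}

A \emph{behavioural pseudometric} measures how differently two states of a system behave. For probabilistic systems, the standard example is due to Desharnais, Gupta, Jagadeesan and Panangaden \cite{DGJP04}. They read the formulae of a modal logic as functions from states to $[0,1]$, and define the distance of two states as the supremum of their disagreement over all formulae. The definition was made for Markov processes with continuous state spaces. Distance zero coincides with probabilistic bisimilarity.

The definition involves a \emph{discount factor} $\delta\in(0,1]$. If $\delta<1$, the first $k$ steps determine the distance up to $\delta^k$. This leads to approximation algorithms for finite systems \cite{DGJP99,BW06} and, by discretization, for continuous ones \cite{FPP11}.

No such bound holds for $\delta=1$. The first algorithm for that case was given by van Breugel, Sharma and Worrell \cite{BSW08}, who approximate the distances of a finite system by means of Tarski's decision procedure. Chen, van Breugel and Worrell \cite{CBW12} then showed that these distances can be computed exactly in polynomial time. Later work provides practical algorithms \cite{BBLM13,TB16} and adds nondeterminism \cite{BBLMTB21,ZCH26}.

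These algorithms take a finite system as input. As far as we know, no algorithm has been given for the undiscounted distance on a continuous state space. One cannot simply discretize and run a finite-state algorithm, because the distance is discontinuous in the transition probabilities (see \cite{FKPB26} for the finite case). In Example~\ref{ex:dist}, an arbitrarily small change of a density moves a distance from zero to one. Hence an algorithm has to reason exactly about continuous distributions.

Our main result, Theorem~\ref{thm:main}, is an approximation algorithm for the undiscounted distance on \emph{forgetful polynomial systems}. This class contains all finite systems, all systems with polynomial transition densities on cubes, and polynomial maps of a cube perturbed by additive uniform noise in every coordinate. Deterministic polynomial steps may be mixed in freely, as long as noise or a reset remains reachable. Forgetfulness is used only to compute a modulus of continuity. For polynomial systems in general, such a modulus, which is clearly necessary for computability, is also sufficient (Corollary~\ref{cor:iff}).

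The proof has three parts. First, we bound the error made by looking only finitely many steps ahead, assuming that every pair of states is either close or visibly different within a fixed number of steps. Next, we compute polynomial equations for the pairs at distance zero. This requires deciding whether infinitely many moments vanish. Then we obtain a modulus of continuity by integration by parts. Tarski's procedure combines the last two parts into the assumption of the first.

Several ideas are borrowed. Finding the pairs at distance zero first is the approach of \cite{CBW12,TB16}, and it resembles the treatment of unbounded reachability in \cite{ABM07,TA14}. Tests closed under products go back to the testing characterization of bisimilarity; see \cite{BMOW05}. Hilbert's basis theorem is used for termination as in \cite{BDSW17}. The recurrences for moments come from creative telescoping \cite{L88,Z90,W97,O13}, and the integration by parts is a finite-dimensional form of Malliavin's \cite{M78}.

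Appendix~\ref{app:undec} shows that neither hypothesis of the main theorem can be dropped. Appendix~\ref{app:rate} gives a rate of convergence for a class of systems that need not be polynomial.

\section{Systems and pseudometrics}

We start with a general notion of system, and then single out those that an algorithm can take as input.

\begin{defi}\label{def:sys}
A \emph{probabilistic system} consists of a compact metric space $X$ of states, a continuous map $\ell$ from $X$ to a finite set of labels, and a Borel probability measure $\pi(s,\cdot)$ on $X$ for each $s\in X$. We require that
\[
Pf(s)=\int_X f\,d\pi(s,\cdot)
\]
is continuous whenever $f$ is.
\end{defi}

\begin{defi}
A \emph{polynomial system} consists of
\begin{itemize}
\item a noise space $W=[0,1]^E$ with $E\ge1$,
\item a finite set of \emph{modes}, each mode $q$ having a label and a dimension $D_q\ge0$, and
\item a finite set of \emph{branches}. A branch $j$ from mode $q$ to mode $q_j$ has a \emph{weight} $p_j:[0,1]^{D_q}\times W\to[0,\infty)$ and an \emph{update} $F_j:[0,1]^{D_q}\times W\to[0,1]^{D_{q_j}}$, both given by polynomials with rational coefficients.
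\end{itemize}
Its states are the pairs $(q,x)$ with $x\in[0,1]^{D_q}$, labelled as $q$ is. Its transitions are given by
\[
Pf(q,x)=\sum_{j\text{ from }q}\ \int_W p_j(x,w)\,f\bigl(q_j,F_j(x,w)\bigr)\,dw,
\]
and we require $P1=1$.
\end{defi}

For $s=(q,x)$ we write $p_j(s,w)$ for $p_j(x,w)$, and $F_j(s,w)$ for the state $(q_j,F_j(x,w))$. We let $|s-t|$ be the distance in the maximum norm if $s$ and $t$ have the same mode, and $2$ otherwise. All variables range over $[0,1]$, so bounds and Lipschitz constants of polynomials can be read off their coefficients. We fix a constant $L\ge2$ such that every update is $L$-Lipschitz in $x$ and in $w$.

The following system serves as our running example.

\begin{exa}\label{ex:run}
There are four modes $A_H,A_T,B_H,B_T$ of dimension one, labelled by their subscripts. Fix a rational $\eta\in[0,1]$ and let $u(w)=2(1-\eta)w+\eta$. The table lists the weights. Every update is $w$.
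\begin{center}
\begin{tabular}{l|cccc}
 & $A_H$ & $A_T$ & $B_H$ & $B_T$\\ \hline
$(A_H,x)$, $(A_T,x)$ & $x$ & $1-x$ & $0$ & $0$\\
$(B_H,y)$, $(B_T,y)$ & $0$ & $0$ & $y^2u(w)$ & $(1-y^2)u(w)$
\end{tabular}
\end{center}
Each half of the system repeatedly tosses a coin and draws a new bias for it.
\end{exa}

A \emph{path} is a finite sequence of branches, each starting in the mode where the previous one ends. Composing its updates gives a polynomial map of the initial point $x$ and the successive noise vectors.

\begin{defi}
A path is \emph{resetting} if its composed update does not depend on $x$. A branch $j$ is \emph{diffuse} at $x$ if the Jacobian $\partial_wF_j(x,w)$ has rank $D_{q_j}$ for some $w\in W$. A polynomial system is \emph{forgetful} if, from every state, with positive probability the run either has a resetting prefix or takes some branch at a point where that branch is diffuse.
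\end{defi}

\begin{exa}
Finite labelled Markov chains with rational probabilities are the polynomial systems in which all modes have dimension zero. They are forgetful. So is every system with polynomial transition densities, such as Example~\ref{ex:run}, because the update $w$ is resetting. If we replace the updates in that example by the noisy logistic map $3x(1-x)+w/4$, no path is resetting, but every branch is diffuse.
\end{exa}

Let $c$ be a continuous pseudometric on $X$ with values in $[0,1]$. A function $f:X\to[0,1]$ is \emph{$c$-nonexpansive} if $|f(s)-f(t)|\le c(s,t)$ for all $s,t$. We write $\Omega(s,t)$ for the set of probability measures on $X^2$ with marginals $\pi(s,\cdot)$ and $\pi(t,\cdot)$. The Kantorovich--Rubinstein duality theorem (see \cite[Chapter~1]{V03}) states that
\begin{equation}\label{eq:KR}
\max\{\,Pf(s)-Pf(t)\mid f\text{ is $c$-nonexpansive}\,\}=\min_{\omega\in\Omega(s,t)}\int c\;d\omega .
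\end{equation}

\section{Behavioural pseudometrics}

In this section we consider an arbitrary probabilistic system. We use the logic of \cite{BSW08}, extended with an atom for each label.

\begin{defi}
The formulae are given by
\[
\varphi::=\mathrm{true}\mid a\mid\lozenge\varphi\mid\varphi\wedge\varphi\mid\neg\varphi\mid\varphi\ominus\alpha,
\]
where $a$ is a label and $\alpha\in[0,1]\cap\Q$. We let $\sem{\mathrm{true}}=1$, we let $\sem a$ be the indicator function of $\ell^{-1}(a)$, and
\[
\sem{\lozenge\varphi}=P\sem\varphi,\quad
\sem{\varphi\wedge\psi}=\min\{\sem\varphi,\sem\psi\},\quad
\sem{\neg\varphi}=1-\sem\varphi,\quad
\sem{\varphi\ominus\alpha}=\max\{\sem\varphi-\alpha,0\}.
\]
The \emph{depth} of a formula is the nesting depth of $\lozenge$.
\end{defi}

\begin{defi}
The \emph{undiscounted distance} is
\[
d(s,t)=\sup_\varphi\ \bigl|\sem\varphi(s)-\sem\varphi(t)\bigr|.
\]
Restricting the supremum to formulae of depth at most $k$ gives $d^k(s,t)$.
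\end{defi}

The pseudometrics $d^k$ increase to $d$. The next proposition is a variation on known results \cite{BW05,BSW08}.

\begin{prop}\label{prop:dual}
Each $d^k$ is continuous. If $f$ is $d^k$-nonexpansive, then $Pf$ is $d^{k+1}$-nonexpansive. If $\ell(s)\ne\ell(t)$, then $d^k(s,t)=d(s,t)=1$. If $\ell(s)=\ell(t)$, then $d^0(s,t)=0$,
\[
d^{k+1}(s,t)=\min_{\omega\in\Omega(s,t)}\int d^k\;d\omega,
\qquad\text{and}\qquad
d(s,t)\le\int d\;d\omega\ \text{ for all }\omega\in\Omega(s,t).
\]
\end{prop}
\begin{proof}
Different labels are separated by an atom. The connectives other than $\lozenge$ do not increase differences. So for equal labels $d^0(s,t)=0$ and
\begin{equation}\label{eq:step}
d^{k+1}(s,t)=\sup\bigl\{\,|P\sem\varphi(s)-P\sem\varphi(t)|\ \big|\ \varphi\text{ has depth at most }k\,\bigr\}.
\end{equation}
The same holds for $d$ without the bound on the depth, which gives the last inequality.

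Clearly $d^0$ is continuous. If $d^k$ is continuous, the interpretations of depth at most $k$ are equicontinuous, and hence relatively compact in the uniform norm. So are their images under $P$. By \eqref{eq:step}, $d^{k+1}$ is continuous.

By \eqref{eq:KR} and \eqref{eq:step}, it remains to approximate each $d^k$-nonexpansive $f$ uniformly by formulae of depth at most $k$. Let $\eta>0$ and let $Y$ be a finite $\eta$-net for $d^k$. For $u,v\in Y$ there is such a formula $\psi$ with $\sem\psi(u)-\sem\psi(v)>f(u)-f(v)-\eta$. With $\ominus$ and $\neg$ we can add a rational constant and truncate to $[0,1]$. This gives $\psi_{uv}$ with
\[
|\sem{\psi_{uv}}(u)-f(u)|<\eta\quad\text{and}\quad\sem{\psi_{uv}}(v)<f(v)+2\eta .
\]
The formula $\bigvee_u\bigwedge_v\psi_{uv}$ is within $2\eta$ of $f$ on $Y$, and within $4\eta$ everywhere.
\end{proof}

The systems of \cite{BSW08} have no labels, but may have states without transitions. Give these states a self-loop and a common label that no other state has. The recursion above is then that of \cite[Section~4 and Appendix~A]{BSW08}, so our $d$ is the pseudometric called $d_1$ there.

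\begin{exa}\label{ex:dist}
Consider the states $(A_H,x)$ and $(B_H,y)$ of Example~\ref{ex:run}. If $\eta=0$, the square of a sample from $u$ is uniformly distributed, so the two new biases can be coupled to be equal. The distance is $|x-y^2|$, and $\lozenge H$ attains it. If $\eta>0$, the labels after the first step are independent coin tosses with biases $\frac12$ and $\frac12-\frac\eta6$. Under any coupling they eventually differ, and the distance is one.
\end{exa}

Let $e_k=\sup_{s,t}\bigl(d(s,t)-d^k(s,t)\bigr)$ be the error at depth $k$. Pairs that are visibly different contract this error.

\begin{prop}\label{prop:gap}
For all $k,m\ge0$, we have $d-d^{k+m}\le e_k\,(1-d^m)$.
\end{prop}
\begin{proof}
We use induction on $m$. On pairs with different labels both sides are zero. Let $\ell(s)=\ell(t)$. The case $m=0$ is the definition of $e_k$. For the inductive step, choose $\omega\in\Omega(s,t)$ with $d^{k+m+1}(s,t)=\int d^{k+m}\,d\omega$. Then
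\begin{align*}
d(s,t)-d^{k+m+1}(s,t)
&\le\int(d-d^{k+m})\,d\omega&&\text{[Proposition~\ref{prop:dual}]}\\
&\le e_k\Bigl(1-\int d^m\,d\omega\Bigr)&&\text{[induction]}\\
&\le e_k\bigl(1-d^{m+1}(s,t)\bigr)&&\text{[Proposition~\ref{prop:dual}].}\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:gap}
Let $0<c\le1$. Suppose that every pair of states satisfies $d(s,t)\le\epsilon$ or $d^m(s,t)\ge c$. Then $e_{im}\le\max\{\epsilon,(1-c)^i\}$ for all $i\ge0$.
\end{cor}
\begin{proof}
We have $e_0\le1$, and $e_{(i+1)m}\le\max\{\epsilon,(1-c)e_{im}\}$ by Proposition~\ref{prop:gap}.
\end{proof}

\section{Distance zero}

From now on we fix a polynomial system. In this section it need not be forgetful. Our aim is to compute equations for the set $Z=\{\,(s,t)\mid d(s,t)=0\,\}$. Formulae are unsuitable for this, since their interpretations are not polynomials.

\begin{defi}
The \emph{tests} form the smallest set of functions $X\to[0,1]$ that contains $1$ and every $\sem a$, and is closed under products and under $P$.
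\end{defi}

On each mode, a test is a polynomial with rational coefficients, which can be computed from an expression for the test.

\begin{prop}\label{prop:test}
For each test $g$ we can compute integers $K,m\ge1$ such that $|g(s)-g(t)|\le K\,d^m(s,t)$ for all $s,t$.
\end{prop}
\begin{proof}
For $1$ and $\sem a$ take $K=m=1$. For a product, add the constants and take the larger depth. For $Pg$, apply Proposition~\ref{prop:dual} to $g/K$.
\end{proof}

To know that finitely many tests suffice, we have to compare all moments of two distributions. The next proposition makes this possible. It is an instance of the theory of holonomic functions \cite{Z90,O13}. We give a direct proof, which uses a dimension count of Lipshitz \cite{L88} and a device of Wegschaider \cite{W97}. Let
\[
h(w)=\prod_{i=1}^E w_i(1-w_i).
\]

\begin{prop}\label{prop:moments}
Let $\pp$ be a prime ideal of a polynomial ring $\Q[z]$, given by generators, and let $\K$ be the field of fractions of $\Q[z]/\pp$. Given $u_1,\dots,u_J,f_1,\dots,f_J\in\K[w]$, we can decide whether
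\[
\mu_n=\sum_{j=1}^J\int_W u_jf_j^{\,n}\,dw
\]
is zero for all $n\ge0$. Here polynomials are integrated monomial by monomial.
\end{prop}
\begin{proof}
Arithmetic and equality in $\K$ are computable with a Gr\"obner basis of $\pp$, so each $\mu_n$ is computable. We will find a recurrence for $\mu_n$. For the analysis, embed the finitely generated field $\K$ in $\mathbb C$.

Let $B\ge1$, let $0\le a,b\le B$, and let $\gamma$ be a multi-index with $|\gamma|\le B$. For integers $n>B$ and reals $\lambda>B$, the product rule gives
\[
n^a\,\partial_w^\gamma\bigl(u_jf_j^{\,n+b}h^\lambda\bigr)=R_{j,a,b,\gamma}(n,w,\lambda)\,f_j^{\,n-B}h^{\lambda-B},
\]
where $R_{j,a,b,\gamma}$ is a computable polynomial over $\K$ of degree $O(B)$. The tuples $(R_{j,a,b,\gamma})_{1\le j\le J}$ lie in a vector space of dimension $O(B^{E+1})$ over $\K(\lambda)$, and there are at least $B^{E+2}/E!$ triples $(a,b,\gamma)$. Trying $B=1,2,\ldots$, we therefore find a linear dependence. After clearing denominators, we have polynomials $c_{b,\gamma}\in\K[n,\lambda]$, not all zero, such that
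\[
\sum_{b,\gamma}c_{b,\gamma}(n,\lambda)\,\partial_w^\gamma\bigl(u_jf_j^{\,n+b}h^\lambda\bigr)=0\qquad\text{for all }j .
\]

Among the $\gamma$ for which some $c_{b,\gamma}$ is nonzero, let $\beta$ have least total degree. Multiply the identity by $w^\beta$, sum over $j$, and integrate by parts over $W$. There are no boundary terms, since $\lambda>B$. If $\gamma\ne\beta$ and $|\gamma|\ge|\beta|$, then $\partial_w^\gamma w^\beta=0$. Hence
\[
\sum_b c_{b,\beta}(n,\lambda)\,\mu_{n+b}(\lambda)=0,
\qquad\text{where}\quad
\mu_n(\lambda)=\sum_j\int_W u_jf_j^{\,n}h^\lambda\,dw .
\]
The left-hand side is analytic in $\lambda>0$, so it vanishes for all $\lambda>0$. Divide by the largest power of $\lambda$ that divides every $c_{b,\beta}$, and let $\lambda$ tend to zero. By dominated convergence, we obtain $c_0,\dots,c_B\in\K[n]$, not all zero, with
\[
\sum_b c_b(n)\,\mu_{n+b}=0\qquad\text{for all }n>B .
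\]

Let $b$ be the largest index with $c_b\ne0$. We can compute an $n_0>B$ that exceeds all integer roots of $c_b$. Indeed, clear denominators and reduce the coefficients to normal form modulo $\pp$. The coefficient of some monomial in $z$ is then a nonzero polynomial in $\Q[n]$, and it vanishes at all these roots. By the recurrence, all $\mu_n$ are zero if and only if $\mu_0,\dots,\mu_{n_0+b}$ are.
\end{proof}

\begin{prop}\label{prop:zero}
We can compute a finite set $G$ of tests such that
\[
Z=\{\,(s,t)\mid g(s)=g(t)\text{ for all }g\in G\,\}.
\]
\end{prop}
\begin{proof}
Let $G$ be a finite set of tests that contains every $\sem a$. For modes $q$ and $q'$, let $I_{q,q'}\subseteq\Q[x,y]$ be the ideal generated by the differences $g(q,x)-g(q',y)$ with $g\in G$. Introduce variables $\tau=(\tau_g)_{g\in G}$, let $f=\sum_g\tau_g\,g$, and put
\[
\mu_n(x,y,\tau)=P(f^n)(q,x)-P(f^n)(q',y).
\]
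Up to positive factors, the coefficients of $\mu_n$ as a polynomial in $\tau$ are the differences $Pg'(q,x)-Pg'(q',y)$, where $g'$ is a product of $n$ elements of $G$.

Call $G$ \emph{closed} if $\mu_n\in\pp[\tau]$ for all $q$, $q'$ and $n$, and all minimal primes $\pp$ over $I_{q,q'}$. The minimal primes over an ideal of $\Q[x,y]$ can be computed \cite{GTZ88}. By the definition of $P$, the sequence $\mu_n$ has the form required by Proposition~\ref{prop:moments}, with one term for each branch from $q$ and one for each branch from $q'$. So we can decide whether $G$ is closed.

Enumerate all tests, and add them to $G$ one at a time until $G$ is closed. This terminates. By Hilbert's basis theorem, each $I_{q,q'}$ eventually contains the differences of all tests, and each $Pg'$ is a test.

Let $G$ be closed, and write $s\equiv t$ if all tests in $G$ agree on $s$ and $t$. By Proposition~\ref{prop:test}, $d(s,t)=0$ implies $s\equiv t$. Conversely, if $s\equiv t$, the coordinates of $(s,t)$ are a zero of $I_{q,q'}$, and hence of one of its minimal primes. Therefore
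\begin{equation}\label{eq:closed}
s\equiv t\ \text{ implies }\ Pg'(s)=Pg'(t)\text{ for all products $g'$ of elements of $G$.}
\end{equation}
We show by structural induction that every $\sem\varphi$ is constant on the classes of $\equiv$. Only $\lozenge\varphi$ needs an argument. The function $\sem\varphi$ is continuous and constant on classes. By the Stone--Weierstrass theorem, it is a uniform limit of polynomials in the elements of $G$. By \eqref{eq:closed}, $P\sem\varphi$ is constant on classes as well.
\end{proof}

\begin{exa}
In Example~\ref{ex:run} with $\eta=0$, the set $G=\{\sem H,\sem T,P\sem H\}$ is closed. This comes down to the identities $\int_0^1w^n\,dw=\int_0^1 2w\cdot w^{2n}\,dw$ for all $n$. For $\eta>0$, the test $PP\sem H$ separates the two halves of the system.
\end{exa}

\section{A modulus of continuity}

Next we show that, in a forgetful system, nearby states have small distance. For a branch $j$, let $A_j=\partial_wF_j$ and
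\[
\chi_j(x,w)=\kappa\,h(w)\det\bigl(A_jA_j^{\mathsf T}\bigr).
\]
The rational $\kappa>0$ is chosen so that $0\le\chi_j\le1$ for all $j$, and an empty determinant equals one. If $j$ is diffuse at $x$, then $\chi_j(x,\cdot)$ is a nonzero polynomial, so it is positive almost everywhere. The next proposition says that on a fraction $\chi_j$ of the branch, the noise absorbs the difference between two nearby states.

\begin{prop}\label{prop:parts}
We can compute a constant $C$ such that, for all states $s$ and $t$ of the same mode $q$,
\[
d(s,t)\le C\,|s-t|+\sum_{j\text{ from }q}\int_W\bigl((1-\chi_j)p_j\bigr)(s,w)\;d\bigl(F_j(s,w),F_j(t,w)\bigr)\,dw .
\]
\end{prop}
\begin{proof}
Fix a branch and drop its index. For a smooth function $f$ from the target cube to $[0,1]$, consider
\[
T(x)=\int_W\chi\,p\,(f\circ F)\,dw .
\]
The polynomial vector field $v_i=A^{\mathsf T}\operatorname{adj}(AA^{\mathsf T})\,\partial_{x_i}F$ satisfies $Av_i=\det(AA^{\mathsf T})\,\partial_{x_i}F$. By the chain rule,
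\[
\det(AA^{\mathsf T})\,\partial_{x_i}(f\circ F)=v_i\cdot\nabla_w(f\circ F).
\]
Since $h$ vanishes on the boundary of $W$, integration by parts gives
\[
\partial_{x_i}T=\int_W\Bigl(\partial_{x_i}(\chi p)-\kappa\operatorname{div}_w(h\,p\,v_i)\Bigr)\,(f\circ F)\,dw .
\]
The first factor is a polynomial that does not depend on $f$. So $T$ is Lipschitz, with a computable constant independent of $f$. By uniform approximation, this extends to continuous $f$.

Now let $f=\sem\varphi$. In $Pf(s)-Pf(t)$, split each weight $p_j$ into $\chi_jp_j$ and $(1-\chi_j)p_j$. We have just bounded the contribution of the first parts by a constant times $|s-t|$. In the second parts, replacing the weight at $t$ with the weight at $s$ costs another constant times $|s-t|$. What remains is at most the sum in the statement, since $f$ is $d$-nonexpansive. Take the supremum over $\varphi$ as in \eqref{eq:step}.
\end{proof}

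\begin{prop}\label{prop:modulus}
Given a forgetful system and a rational $\epsilon\in(0,\frac12)$, we can compute a rational $r\in(0,1]$ such that $|s-t|\le r$ implies $d(s,t)\le\epsilon$. For a fixed system, $1/r$ is bounded by a polynomial in $1/\epsilon$.
\end{prop}
\begin{proof}
Consider the run from $s_0=s$. Let $j_i$ and $w_i$ be the branch and the noise of its $i$-th step, and let $s_i=F_{j_i}(s_{i-1},w_i)$. Define
\[
\rho_n(s)=\mathbb E\Bigl[\,\mathbf 1\{j_1\cdots j_n\text{ is not resetting}\}\prod_{i=1}^n\bigl(1-\chi_{j_i}(s_{i-1},w_i)\bigr)\Bigr].
\]
On each mode, $\rho_n$ is a computable polynomial.

Apply Proposition~\ref{prop:parts} $n$ times to states $s$ and $t$ of the same mode. After $i$ steps with the same branches and noise, the two states are at most $L^i|s-t|$ apart. After a resetting path they coincide. Since $d\le1$ and $\sum_{i<n}L^i\le L^n$, we obtain
\begin{equation}\label{eq:mod}
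d(s,t)\le CL^n|s-t|+\rho_n(s).
\end{equation}

A path with a resetting prefix or suffix is resetting. Hence $\rho_{n+n'}(s)\le\rho_n(s)\max\rho_{n'}$. In particular, the open sets $\{\rho_n<1\}$ increase with $n$. By forgetfulness they cover $X$, so by compactness one of them is $X$. Using Tarski's decision procedure for the first order theory of the reals \cite{T51}, we search for an $n$ and a rational $\theta\in(0,1)$ with $\rho_n\le\theta$ everywhere. Then $\rho_{in}\le\theta^i$ for all $i$. Take the least $i$ with $\theta^i\le\epsilon/2$, and let $r=\min\{1,\epsilon/(2CL^{in})\}$. The claim follows from \eqref{eq:mod}. For a fixed system, $i=O(\log(1/\epsilon))$.
\end{proof}

\section{The algorithm}

At a bounded depth, discretization is sound. We call a state \emph{rational} if its coordinates are.

\begin{prop}\label{prop:grid}
Given $k$ and rational states $s$ and $t$, we can approximate $d^k(s,t)$ to any accuracy. More precisely, let $N\ge L+1$ be an integer such that $|u-v|\le(L+1)/N$ implies $d^k(u,v)\le\eta$. Then we can compute $d^k(s,t)$ up to $(2k+2)\eta$. For a fixed system, this takes time polynomial in $k$, $N$ and the size of $s$ and $t$.
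\end{prop}
\begin{proof}
If $f:X\to[0,1]$ is $M$-Lipschitz on each mode, then $Pf$ is $(C'+LM)$-Lipschitz on each mode, where $C'$ is the sum of the Lipschitz constants of the weights. So $d^k(u,v)\le C'L^k|u-v|$ within a mode, and a suitable $N$ can be computed for every $\eta>0$.

Let $Y$ consist of the states whose coordinates are multiples of $1/N$. Divide $W$ into cubes of side $1/N$. We define a finite system on $Y$. For $y\in Y$, a branch $j$ from its mode and a small cube $V$ with centre $w_V$, the system moves with probability $\int_Vp_j(y,w)\,dw$ to a point of $Y$ nearest to $F_j(y,w_V)$. That point is within $(L+1)/N$ of $F_j(y,w)$ for all $w\in V$.

By structural induction, the values of a formula of depth $i\le k$ in the two systems differ by at most $i\eta$ on $Y$. So their distances at depth $k$ differ by at most $2k\eta$. Rounding $s$ and $t$ to $Y$ adds at most $2\eta$.

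By Proposition~\ref{prop:dual}, we obtain $d^k$ for the finite system by $k$ rounds of $|Y|^2$ transportation problems. For a fixed system, the transition probabilities have a common denominator $N^{O(1)}$. The vertices of the transportation polytopes have the same denominator. Hence the computed distances have $O(k\log N)$ bits.
\end{proof}

Let $G$ be the set of Proposition~\ref{prop:zero}. Let $K$ and $m$ be such that Proposition~\ref{prop:test} holds for all $g\in G$. We express the hypothesis of Corollary~\ref{cor:gap} in the first order theory of the reals. A quantifier over states abbreviates a finite case distinction on the mode, followed by quantifiers over the coordinates.

\begin{defi}
The predicates $\mathrm{near}$ and $\mathrm{separated}$ are defined by
\begin{align*}
\mathrm{near}(u,v,r)&\ \equiv\ \exists u'\,\exists v'\ \ |u-u'|<r\ \wedge\ |v-v'|<r\ \wedge\bigwedge_{g\in G}g(u')=g(v'),\\
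\mathrm{separated}(r,c)&\ \equiv\ \forall u\,\forall v\ \ \mathrm{near}(u,v,r)\ \vee\bigvee_{g\in G}|g(u)-g(v)|\ge Kc .
\end{align*}
\end{defi}

The algorithm takes rational states $s,t$ and rationals $\epsilon,r\in(0,1]$. It calls Tarski's decision procedure, written \texttt{tarski}.

\begin{quote}\ttfamily
\begin{tabbing}
\quad\=\quad\=\kill
approximate($s$, $t$, $\epsilon$, $r$):\\
\>compute $G$, $K$ and $m$\\
\>$c=\frac12$\\
\>while not tarski($\mathrm{separated}(r,c)$)\\
\>\>$c=\frac c2$\\
\>let $i$ be the least integer with $(1-c)^i\le\epsilon$\\
\>return a rational within $\epsilon$ of $d^{im}(s,t)$
\end{tabbing}
\end{quote}

\begin{thm}\label{thm:general}
Consider any polynomial system. Suppose that $|u-v|\le r$ implies $d(u,v)\le\epsilon$. Then \texttt{approximate}$(s,t,\epsilon,r)$ terminates and returns a rational within $3\epsilon$ of $d(s,t)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:zero}, the near pairs form an open set containing $Z$. Its complement is compact, and the continuous function $\max_{g\in G}|g(u)-g(v)|$ is positive there. So the loop terminates. At that point, each pair $(u,v)$ falls under one of two cases.
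\begin{itemize}
\item If the pair is near, with witnesses $u'$ and $v'$, then $d(u,v)\le d(u,u')+d(u',v')+d(v',v)\le2\epsilon$.
\item Otherwise $|g(u)-g(v)|\ge Kc$ for some $g\in G$. Then $d^m(u,v)\ge c$ by Proposition~\ref{prop:test}.
\end{itemize}
Corollary~\ref{cor:gap} gives $e_{im}\le2\epsilon$. The last line is implemented by Proposition~\ref{prop:grid}, and adds at most $\epsilon$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
There is an algorithm that, given a forgetful polynomial system, rational states $s$ and $t$, and a rational $\epsilon\in(0,1)$, computes a rational within $\epsilon$ of the undiscounted distance $d(s,t)$. For each fixed system, its running time is polynomial in $1/\epsilon$ and the size of $s$, $t$ and $\epsilon$.
\end{thm}
\begin{proof}
Obtain $r$ from Proposition~\ref{prop:modulus} for accuracy $\epsilon/3$, and call \texttt{approximate}$(s,t,\epsilon/3,r)$. The result is correct by Theorem~\ref{thm:general}.

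Now fix the system. Then $G$, $K$, $m$ and the constants in Proposition~\ref{prop:modulus} do not depend on $\epsilon$. Neither does a quantifier-free equivalent of $\mathrm{separated}(r,c)$, which we compute once.

The \L ojasiewicz inequality \cite[Section~2.6]{BCR98} concerns continuous semialgebraic functions $f_1,f_2$ on a compact semialgebraic set. It states that if every zero of $f_1$ is a zero of $f_2$, then $|f_2|^\nu\le A|f_1|$ for some constants $A$ and $\nu$. We apply it to $f_1=\max_{g\in G}|g(u)-g(v)|$ and the distance $f_2$ from $(u,v)$ to $Z$. Pairs that are not near have $f_2\ge r$. So the loop stops with $1/c$ bounded by a polynomial in $1/r$, and hence in $1/\epsilon$. The same then holds for the depth $k=im$.

In the last line, we choose $N$ by applying Proposition~\ref{prop:modulus} with accuracy $\eta=\epsilon/(6k+6)$. This is allowed because $d^k\le d$. Then $N$ is bounded by a polynomial in $1/\epsilon$, and Proposition~\ref{prop:grid} gives the running time.
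\end{proof}

Theorem~\ref{thm:general} also tells us exactly when $d$ is a computable function in the sense of computable analysis \cite{W00}.

\begin{cor}\label{cor:iff}
The undiscounted distance of a polynomial system is a computable function on $X^2$ if and only if it has a computable modulus of continuity.
\end{cor}
\begin{proof}
A real function on finitely many cubes is computable if and only if it has a computable modulus of continuity and its values at rational points can be approximated by an algorithm. Since $d(u,u)=0$, a modulus provides the number $r$ required by Theorem~\ref{thm:general}.
\end{proof}

\begin{exa}
Suppose that all updates are $\lambda$-Lipschitz in $x$ for some $\lambda<1$. Such a system need not be forgetful. The first step of the proof of Proposition~\ref{prop:grid} gives $d(u,v)\le C'|u-v|/(1-\lambda)$ within each mode. So its distances can be approximated as well.
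\end{exa}

\section{Conclusion}

We have extended the approximation theorem of \cite{BSW08} from finite systems to a class of nonlinear systems with continuous state and continuous noise. Polynomial algebra locates the pairs at distance zero, noise controls the distance close to those pairs, and on all other pairs the error contracts. Propositions~\ref{prop:dual} and \ref{prop:moments} are variations on known results. We have not found Theorems~\ref{thm:general} and \ref{thm:main}, or the results of the appendices, in the literature.

Our theorem enlarges the class of systems. It does not speed up the finite case, for which the algorithm of \cite{CBW12} is far better. We give no bound on the running time in terms of the size of the system, and the degree of the polynomial in $1/\epsilon$ depends on the system.

Two further questions remain open. We do not know whether a continuous distance function of a polynomial system always has a computable modulus. Nor do we know whether forgetfulness can be weakened to noise that becomes full-dimensional only over several steps.

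\appendix

\section{Two undecidable variants}\label{app:undec}

We show that Theorem~\ref{thm:main} needs both forgetfulness and polynomial weights. We reduce from Post's correspondence problem, which is undecidable \cite{P46}. An instance is a finite list of pairs $(u_i,v_i)$ of nonempty words over $\{1,2\}$. The question is whether $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$ for some nonempty sequence of indices. Let $l$ bound the lengths of the given words.

Let $[u]$ be the number with expansion $0.u$ in base four. The map $x\mapsto[u]+4^{-|u|}x$ sends $[0,1]$ into itself and prepends $u$ to the expansion. The values of two distinct words of length at most $ln$ differ by at least $4^{-ln}$.

Both systems below have absorbing modes \emph{good} and \emph{bad} of dimension zero, and modes \emph{guess} and \emph{check} with coordinates $(x_1,x_2,y)$. The mode \emph{bad} has one label, and the other three share a second label. A coupling with a point mass is unique. So, by Proposition~\ref{prop:dual}, $d(s,\mathit{good})$ is the probability of reaching \emph{bad} from $s$.

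In mode \emph{guess}, the system picks $i$ uniformly at random, prepends $u_i$ to $x_1$ and prepends $v_i$ to $x_2$. It then stays in \emph{guess} with probability $\theta=16^{-l}/2$, and moves to \emph{check} otherwise.

\begin{thm}
No algorithm, given a polynomial system and two rational states, distinguishes distance one from distance at most $\frac12$.
\end{thm}
\begin{proof}
Let \emph{guess} leave $y$ unchanged. From \emph{check}, the system moves to \emph{bad} with probability $y/2$. With probability $(x_1-x_2)^2/2$ it starts a new round in $(\mathit{guess},0,0,y/2)$. Otherwise it stays where it is. Let $s=(\mathit{guess},0,0,y_0)$ with $y_0=16^{-l}/8$. Since $y$ stays positive, each round ends almost surely. Once in \emph{check}, it ends in \emph{bad} with probability $y/(y+(x_1-x_2)^2)$.

If the instance has a solution, each round guesses it with the same positive probability, and then ends in \emph{bad}. Hence $d(s,\mathit{good})=1$.

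Otherwise, a round with $n$ guesses ends in \emph{bad} with probability at most $16^{ln}y$. So a round ends in \emph{bad} with probability at most $\sum_{n\ge1}\theta^{n-1}16^{ln}y=2\cdot16^{l}y$. Summing over the rounds gives $d(s,\mathit{good})\le4\cdot16^ly_0=\frac12$.
\end{proof}

In this system the branch to \emph{bad} is resetting, and it is reachable from every state with $y>0$. So it would not suffice to require forgetfulness only at the states reachable from the two given ones.

\begin{thm}
If weights may be continuous piecewise affine functions of the state, then no algorithm distinguishes distance one from distance zero, even for forgetful systems.
\end{thm}
\begin{proof}
Let $s=(\mathit{guess},0,0,1)$, and let every guess multiply $y$ by $4^{-l}$. From \emph{check}, the system moves to \emph{bad} with probability $\max\{0,\,y-|x_1-x_2|\}$, and to $s$ otherwise. Both branches are resetting, so the system is forgetful. In a run from $s$, the probability of the first branch is positive exactly when the two guessed words are equal. Hence $d(s,\mathit{good})$ is one if the instance has a solution, and zero otherwise.
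\end{proof}

\section{Rate of convergence}\label{app:rate}

For finite systems, the convergence of the iterates to $d$ is the subject of \cite[Appendix~A]{BSW08}. For forgetful polynomial systems, the proof of Theorem~\ref{thm:main} shows that a depth polynomial in $1/\epsilon$ gives error at most $\epsilon$. Here we prove a geometric rate for all systems that are continuous in total variation, where $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. This covers, for instance, every jointly continuous transition density on a cube.

\begin{thm}
Consider a probabilistic system as in Definition~\ref{def:sys}. If $s\mapsto\pi(s,\cdot)$ is continuous in total variation, then there are $m\ge1$ and $\theta<1$ such that $e_{im}\le\theta^i$ for all $i$.
\end{thm}
\begin{proof}
Choose $r>0$ such that any two states less than $r$ apart have the same label, and transition measures at most $\frac14$ apart. Call $(s,t)$ near if there are states $s'$ and $t'$, less than $r$ from $s$ and $t$ respectively, with $d(s',t')=0$. The other pairs form a compact set, which is covered by the increasing open sets $\{d^m>0\}$. So $d^m\ge c$ on that set for some $m\ge1$ and $c>0$. By Proposition~\ref{prop:gap}, $d-d^{k+m}\le(1-c)e_k$ there.

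Now let $(s,t)$ be near, and let $f=\sem\varphi$. The function $f'(u)=\inf_v\bigl(f(v)+d^k(u,v)\bigr)$ is $d^k$-nonexpansive, and $g=f-f'$ takes values in $[0,e_k]$. Both $Pf$ and $Pf'$ are $d$-nonexpansive, so $Pg(s')=Pg(t')$. Hence
\[
|Pg(s)-Pg(t)|\le|Pg(s)-Pg(s')|+|Pg(t')-Pg(t)|\le e_k/2 .
\]
It follows that $|Pf(s)-Pf(t)|\le d^{k+1}(s,t)+e_k/2$. Since $s$ and $t$ have the same label, taking the supremum over $\varphi$ gives $d(s,t)-d^{k+m}(s,t)\le e_k/2$.

Thus $e_{k+m}\le\theta e_k$ for all $k$, with $\theta=\max\{\frac12,1-c\}$.
\end{proof}

Consequently, if one algorithm approximates all the $d^k$ of such a system, then some algorithm approximates $d$. Unlike in Theorem~\ref{thm:main}, that algorithm has the constants $m$ and $\theta$ built in, and we do not claim that they can be computed from the system.

\end{document}
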